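\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{Symmetric unions with any prescribed gap between the two ribbon numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akash, Corrado, Placke, Sanketh, Starns, Timothy, and Zupan conjectured that, among symmetric unions, the symmetric ribbon number can exceed the ribbon number by any prescribed amount, but that the two agree when the ribbon number is two.
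In this article, we prove the first conjecture and disprove the second.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The \emph{ribbon number} $r(K)$ of a ribbon knot $K$ is the least number of singularities of a ribbon disk bounded by $K$ (see \cite{Miz06, FMZ24}).
The symmetric unions of Kinoshita and Terasaka~\cite{KiTe57} and Lamm~\cite{Lam00} bound ribbon disks of a special shape, called symmetric.
By minimizing over these disks only, Aceto~\cite{Ace14} defined the \emph{symmetric ribbon number} $r_s(K) \geq r(K)$, which is finite exactly when $K$ is a symmetric union.
He found knots with $r = 2$ and with $r_s$ as large as one likes, but left open whether they are symmetric unions.
Boileau, Kitano, and Nozaki~\cite{BKN26} have since shown that $r_s = \infty$ does occur for a ribbon knot.

The first symmetric unions with $r < r_s$ were found by Akash, Corrado, Placke, Sanketh, Starns, Timothy, and Zupan~\cite{ACP26}.
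In their tables of prime knots up to $12$ crossings, the difference $r_s - r$ is $0$, $1$, or $2$ whenever it is known.
They proposed the following two statements.

\begin{conjecture}[{\cite[Conjecture~1.3]{ACP26}}]\label{conj:gap}
Every positive integer is equal to $r_s(K) - r(K)$ for some symmetric union $K$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~1.4]{ACP26}}]\label{conj:two}
A symmetric union $K$ with $r(K) = 2$ satisfies $r_s(K) = 2$.
\end{conjecture}

The difficulty in Conjecture~\ref{conj:gap} is to compute $r_s$ exactly when it is large.
It is a minimum over presentations with arbitrary twists, and the partial knot of such a presentation is not determined by $K$ (see \cite{EiLa07}).
In this article, we settle both conjectures.

\begin{theorem}\label{thm:gap}
For $n \geq 1$, let $K_n$ be the connected sum of $n$ copies of the knot $9_{27}$, all with the same chirality.
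Then $K_n$ is a symmetric union, and
\[
r(K_n) = 3n, \qquad r_s(K_n) = 4n.
\]
In particular, Conjecture~\ref{conj:gap} is true.
\end{theorem}

\begin{theorem}\label{thm:two}
For every knot $C$, there is a symmetric union $K_C$ with partial knot the trefoil such that
\[
r(K_C) = 2, \qquad r_s(K_C) \geq \frac{b(C) - 2}{5},
\]
where $b(C)$ is the bridge number of $C$.
In particular, Conjecture~\ref{conj:two} is false, and no function of $r$ bounds $r_s$ on the set of symmetric unions.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:gap} does not follow formally from the case $n = 1$, because $r_s$ is not additive under connected sum.
See Remark~\ref{rem:nonadditive}.
\end{remark}

\begin{remark}
The lower bound in Theorem~\ref{thm:two} follows the strategy of Aceto~\cite{Ace14}, with the bridge number in place of the Heegaard genus of the $2$-fold branched cover.
What is new is that the knots $K_C$ are symmetric unions.
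We do not decide whether the knots of \cite{Ace14} are.
\end{remark}

Throughout this paper, $K^*$, $c(K)$, and $g(K)$ denote the mirror image, the crossing number, and the genus of a knot $K$, and $\Sigma_2(K)$ denotes its $2$-fold branched cover.
We write $K(g_1, \dots, g_k)$ for the Montesinos knot made of rational tangles with fractions $g_1, \dots, g_k \in \Q$.

The proof of Theorem~\ref{thm:gap} rests on the main tool of \cite{BKN26}: the $2$-fold branched cover of a symmetric union has a $\pi_1$-surjective map of degree zero to that of its partial knot.
There, the map is used to exclude all partial knots of one ribbon knot.
Here, we use it to show that all partial knots of $K_n$ are large.
Surjectivity forces them to be connected sums of $2$-bridge knots, and the vanishing of the degree forces exactly $n$ summands, each of determinant $7$.
An inequality of Kidwell~\cite{Kid87}, first applied to symmetric ribbon numbers in \cite{ACP26}, converts this into the bound $r_s(K_n) \geq 4n$.

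The knots $K_n$ are composite for $n \geq 2$, and we leave open the following refinement of Conjecture~\ref{conj:gap}.

\begin{question}
Is every positive integer equal to $r_s(K) - r(K)$ for some hyperbolic symmetric union $K$?
\end{question}

\section{Symmetric unions and symmetric ribbon disks}
\label{sec:symmetric_union}

This section collects the known results that we need.

\begin{definition}
Let $D$ be a diagram of a knot $K_D$ lying on one side of a line, called the axis, and let $D^*$ be its reflection in this line.
Choose disjoint symmetric disks $B_0, \dots, B_k$ along the axis, each meeting $D$ in one arc without crossings.
Join $D$ to $D^*$ by an $\infty$-tangle in $B_0$, and insert a column of $n_i$ half twists along the axis in $B_i$ for $1 \leq i \leq k$.
The resulting diagram $(D \cup D^*)(\infty, n_1, \dots, n_k)$ represents a knot $K$.
We say that $K$ is a \emph{symmetric union} and that $K_D$ is a \emph{partial knot} of $K$.
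\end{definition}

The segments joining corresponding points on the two sides of the axis sweep out a ribbon disk, which is called \emph{symmetric}.
Such disks are encoded by \emph{labeled knotoid diagrams}.
These are generic immersed arcs in $S^2$ with over and under information at the crossings, and with an integer label on each of the strands into which the undercrossings cut the arc.
To recover the disk, one thickens the arc to a band, turns each crossing into a ribbon singularity, and twists the band according to the labels.
The \emph{closure} of the diagram is the knot obtained by joining its two ends by an embedded arc which passes over everything that it meets.

\begin{proposition}[{\cite{Ace14}, \cite[Section~2]{ACP26}}]\label{prop:knotoid}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every symmetric ribbon disk with $k$ singularities is encoded by a labeled knotoid diagram with $k$ crossings, and conversely.
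Its boundary has a diagram consisting of $4k$ crossings and $k+1$ twist regions, and is a symmetric union whose partial knot is the closure of the knotoid diagram.
\item If $K$ has a diagram $(D \cup D^*)(\infty, n_1, \dots, n_k)$ and $D$ has $c \geq 1$ crossings, then $r_s(K) \leq c - 1$.
\end{enumerate}
\end{proposition}

Two labeled knotoid diagrams can be joined end to end, after removing from each sphere a small disk around an end of the arc.
The boundary of the new ribbon disk is a connected sum of the two boundaries.
Since $2$-bridge knots are invertible, it follows that $r_s$ is subadditive on connected sums of $2$-bridge knots.

The next proposition is the source of all our information on partial knots.
The map is obtained by folding $\Sigma_2(K)$ along the preimage of the mirror, away from the twist regions.

\begin{proposition}[{\cite{Lam00}, \cite[Proposition~2.2]{BKN26}}]\label{prop:fold}
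If $K_D$ is a partial knot of $K$, then $\det K = (\det K_D)^2$, and there is a $\pi_1$-surjective map $f \colon \Sigma_2(K) \to \Sigma_2(K_D)$ of degree zero.
\end{proposition}

Let $Q_J$ denote the Brandt--Lickorish--Millett--Ho polynomial of a knot $J$, which is multiplicative under connected sum.
Kidwell~\cite{Kid87} proved two facts about its degree.
If $J$ has a diagram with $c$ crossings and an overpass of length $\ell$, then $\deg Q_J \leq c - \ell$.
If $J$ is a prime alternating knot, then $\deg Q_J = c(J) - 1$.

\begin{proposition}\label{prop:kidwell}
Suppose that $K$ bounds a symmetric ribbon disk with $k$ singularities, and that the corresponding partial knot is a connected sum $J_1 \sharp \cdots \sharp J_m$ of $2$-bridge knots.
Then
\[
k \geq \sum_{j=1}^{m} \big(c(J_j) - 1\big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:knotoid}(1), the partial knot $K_D$ has a diagram with $k + \ell$ crossings and an overpass of length $\ell$, for some $\ell \geq 0$.
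Hence $\deg Q_{K_D} \leq k$.
Each $J_j$ is prime and alternating, so $\deg Q_{K_D} = \sum_j (c(J_j) - 1)$.
\end{proof}

\section{$9_{27}$ bounds two small ribbon disks}
\label{sec:disks}

Let $R = K(1, \frac{2}{3}, \frac{3}{8})$.
This is the $2$-bridge knot with fraction $49/18$, that is, $9_{27}$ up to mirror image.
It has determinant $49$.
Its genus is $3$, since $49/18$ has the even continued fraction expansion $[2, 2, -2, 2, 2, -2]$ of length six.
This section is devoted to the following upper bounds.

\begin{proposition}\label{prop:upper}
The knot $R$ is a symmetric union with $r(R) \leq 3$ and $r_s(R) \leq 4$.
\end{proposition}

The knot $9_{27}$ lies in the range tabulated in \cite{FMZ24} and \cite{ACP26}, and symmetric diagrams of it appear in \cite{Lam00, EiLa07}.
To keep the paper self-contained, we verify the two bounds directly.

We describe diagrams by weighted Tait graphs, as in \cite{GoKa93}.
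The vertices of the plane graph are the shaded regions of the diagram, and an edge of weight $\pm 1$ is a crossing with this Tait sign.
More generally, an edge of weight $g \in \Q$ is the rational tangle with fraction $g$.
We write $xy = g$ for an edge of weight $g$ from $x$ to $y$.
Two vertices joined by edges of weights $g_1, \dots, g_k$ represent $K(g_1, \dots, g_k)$.
The following moves and their inverses do not change the knot.
\begin{itemize}
\item[(P)] Two edges of weights $g$ and $k \in \Z$ which bound a face are merged into one edge of weight $g + k$. An edge of weight $0$ is deleted.
\item[(S)] Two edges of weights $g$ and $1/k$, with $k \in \Z \setminus \{0\}$, which meet at a vertex of degree two are merged into one edge of weight $(1/g + k)^{-1}$.
\item[(Y)] A vertex of degree three joined to $x, y, z$ by edges of weights $g, 1, -1$ is replaced by a triangular face with $xy = 1$, $xz = -1$, and $yz = -1/g$.
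\item[(D)] The graph is replaced by its dual, and each weight $g$ by $-1/g$.
\end{itemize}
The moves (P) and (S) are the usual rules for rational tangles.
The move (Y) slides a strand across a rational tangle, and (D) exchanges the two checkerboard shadings.

\begin{lemma}\label{lem:three}
The knot $R$ bounds a ribbon disk with three singularities.
\end{lemma}

\begin{proof}
Take a triangle in the plane with vertices $X_1, X_2, X_3$, and let its $i$th side run from $X_i$ to $X_{i-1}$, with indices modulo $3$.
Prolong this side slightly beyond $X_{i-1}$, and prolong it beyond $X_i$ to the point at infinity of $S^2$.
Thicken the resulting immersed tripod to a disk with a central part $o$ and three arms.
At $X_i$, let the $i$th arm pass through the $(i+1)$st.
This gives a ribbon disk with three singularities.

Shade the regions which are covered exactly once.
Four of them surround $X_i$: the parts $u_i$ and $w_i$ of the $i$th arm just before and just after $X_i$, the part $w_{i+1}$, and the tip of the $(i+1)$st arm.
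We draw the singularity so that the two crossings adjacent to $w_{i+1}$ have weight $1$.
Then the two crossings adjacent to the tip have weight $-1$.
After removing the tips by (S), we have
\[
w_i w_{i+1} = 1, \qquad u_i w_{i+1} = 1, \qquad u_i w_i = -\tfrac{1}{2} \qquad (i = 1, 2, 3).
\]
Insert one half twist at the base of the first arm, so that $o u_1 = -1$, and none in the other arms, so that $u_2 = u_3 = o$.
By (P), the edges from $o$ to the vertices $w_i$ become
\[
o w_1 = 1, \qquad o w_2 = -\tfrac{1}{2}, \qquad o w_3 = \tfrac{1}{2}.
\]
The vertex $u_1$ is joined to $w_1, w_2, o$ with weights $-\frac{1}{2}, 1, -1$.
Applying (Y) at $u_1$ and then (P) deletes the edge $o w_1$ and leaves
\[
w_1 w_2 = 2, \qquad w_1 w_3 = 1, \qquad w_2 w_3 = 1, \qquad o w_2 = \tfrac{3}{2}, \qquad o w_3 = \tfrac{1}{2}.
\]
Applying (S) at $w_1$ and at $o$, we obtain three edges from $w_2$ to $w_3$ with weights $1$, $\frac{2}{3}$, and $\frac{3}{8}$.
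Thus the boundary of the disk is $R$.
\end{proof}

\begin{lemma}\label{lem:four}
The knot $R$ has a diagram $(D \cup D^*)(\infty, n_1, n_2)$ in which $D$ has five crossings.
\end{lemma}

\begin{proof}
Place three vertices $a_1, a_2, a_3$ in this order on the axis, a vertex $u$ on its left, and the mirror image $v$ of $u$ on its right.
Consider the plane graph with edges
\begin{gather*}
u a_1 = u a_2 = 1, \qquad u a_3 = \tfrac{3}{2}, \qquad v a_1 = v a_2 = -1, \qquad v a_3 = -\tfrac{3}{2}, \\
a_1 a_2 = -1, \qquad a_2 a_3 = 1.
\end{gather*}
It represents a diagram $(D \cup D^*)(\infty, n_1, n_2)$ with two crossings on the axis, where the disk $B_0$ surrounds the point at infinity.
The diagram $D$ is the five-crossing diagram $K(1, 1, \frac{3}{2})$ of $5_2$.

Applying (Y) at $a_1$ and then (P) gives $u a_2 = 2$, $v a_2 = -2$, and a new edge $uv = 1$.
Split $v a_2$ into two edges of weight $-1$, and apply the inverse of (Y) to the face with $a_2 a_3 = 1$, $a_2 v = -1$, and $a_3 v = -\frac{3}{2}$.
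This creates a vertex $z$ joined to $a_2, a_3, v$ with weights $\frac{2}{3}, 1, -1$.
After applying (S) at $a_3$, we have the complete graph on four vertices with
\[
u a_2 = 2, \qquad uz = \tfrac{3}{5}, \qquad z a_2 = \tfrac{2}{3}, \qquad v a_2 = -1, \qquad vu = 1, \qquad vz = -1.
\]
Applying (Y) at $v$ and then (P) leaves a triangle with weights $3$, $\frac{8}{5}$, and $-\frac{1}{3}$.
By (D), the knot is $K(-\frac{1}{3}, -\frac{5}{8}, 3) = K(\frac{2}{3}, \frac{3}{8}, 1) = R$.
\end{proof}

Proposition~\ref{prop:upper} follows from Lemmas~\ref{lem:three} and \ref{lem:four} together with Proposition~\ref{prop:knotoid}(2).

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

The lower bound for $r_s$ comes from the following description of partial knots, which is proved in Section~\ref{sec:partial}.

\begin{proposition}\label{prop:partial}
Let $p \geq 7$ be a prime with $p \equiv 3 \pmod 4$, and let $K$ be the connected sum of $n$ copies of a $2$-bridge knot of determinant $p^2$, all with the same chirality.
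Then every partial knot of $K$ is a connected sum of exactly $n$ $2$-bridge knots of determinant $p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Both ribbon numbers are invariant under mirror image, so we may assume that $K_n$ is the connected sum of $n$ copies of $R$.
By Proposition~\ref{prop:upper} and subadditivity, $K_n$ is a symmetric union with $r(K_n) \leq 3n$ and $r_s(K_n) \leq 4n$.

Resolving the singularities of a ribbon disk with $k$ singularities gives a Seifert surface of genus $k$ (see \cite{FMZ24}).
Hence $r(K_n) \geq g(K_n) = 3n$.

Now take a symmetric ribbon disk for $K_n$ with $k$ singularities.
By Proposition~\ref{prop:partial} with $p = 7$, its partial knot is a connected sum $J_1 \sharp \cdots \sharp J_n$ of $2$-bridge knots of determinant $7$.
Knots with at most four crossings have determinant $1$, $3$, or $5$, so $c(J_j) \geq 5$ for every $j$.
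Proposition~\ref{prop:kidwell} gives $k \geq 4n$.
\end{proof}

\begin{remark}\label{rem:nonadditive}
The symmetric ribbon number is not additive.
The knot $J = 10_{42}$ is a $2$-bridge knot of determinant $81$, and it is a symmetric union (see \cite{Lam00, EiLa07}).
By Proposition~\ref{prop:fold}, the $2$-fold branched cover of any partial knot of $J$ has fundamental group $\Z/9\Z$.
So this partial knot is a $2$-bridge knot of determinant $9$, and it has at least six crossings.
Hence $r_s(J) = r_s(J^*) \geq 5$ by Proposition~\ref{prop:kidwell}.
On the other hand, $J \sharp J^*$ has $J$ itself as a partial knot, so $r_s(J \sharp J^*) \leq 9$ by Proposition~\ref{prop:knotoid}(2).
This example also indicates why chirality appears in Proposition~\ref{prop:partial}.
\end{remark}

\begin{remark}
The crossing number is additive for alternating knots.
Therefore, Proposition~\ref{prop:partial} also shows that every symmetric union diagram of $K_n$ has at least $10n$ crossings off the axis, whereas $c(K_n) = 9n$.
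\end{remark}

\section{The partial knots: proof of Proposition~\ref{prop:partial}}
\label{sec:partial}

Let $K$ be as in Proposition~\ref{prop:partial}.
Then $M = \Sigma_2(K)$ is a connected sum $M_1 \sharp \cdots \sharp M_n$ of $n$ copies of one oriented lens space with fundamental group $\Z/p^2\Z$.
Let $K_D$ be a partial knot of $K$.
By Proposition~\ref{prop:fold}, we have $\det K_D = p^n$, so $K_D$ is non-trivial.
Write its prime decomposition as $K_D = J_1 \sharp \cdots \sharp J_m$, and put $N_j = \Sigma_2(J_j)$.
Proposition~\ref{prop:fold} also provides a $\pi_1$-surjective map of degree zero
\[
f \colon M \to N = N_1 \sharp \cdots \sharp N_m.
\]
Composing $f$ with the map $N \to N_j$ which collapses the other summands, we get $\pi_1$-surjective maps $f_j \colon M \to N_j$ of degree zero.

The first lemma uses only surjectivity.
Its proof is the torsion argument of \cite[Theorem~1.4]{BKN25} and \cite[Lemma~5.3]{BKN26}.

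\begin{lemma}\label{lem:lens}
Each $N_j$ is a lens space, and each $J_j$ is a $2$-bridge knot.
\end{lemma}

\begin{proof}
Since $J_j$ is prime, $N_j$ is irreducible and is not $S^3$ (see \cite[Lemma~3.1]{BKN25}).
So $\pi_1(N_j)$ is non-trivial.
It is a quotient of $\pi_1(M)$, hence it is generated by elements whose orders are powers of $p$.
In particular, it has torsion, and it is finite by \cite[Corollary~9.9]{Hem04}.
By the orbifold theorem \cite{BoPo01}, $N_j$ is a spherical manifold.

The order of $H_1(N_j; \Z)$ is odd, so $N_j$ is either a lens space or a Seifert manifold with base $S^2(2, 3, 3)$ or $S^2(2, 3, 5)$; see \cite[Section~6.2]{Orl72}.
In the last two cases, $\pi_1(N_j)$ surjects onto the alternating group $A_4$ or $A_5$.
This is impossible, since these groups have order prime to $p$.
Thus $N_j$ is a lens space, and $J_j$ is a $2$-bridge knot by \cite{HoRu85}.
\end{proof}

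To use the degree, we recall the linking pairing in its cohomological form.
For an oriented rational homology $3$-sphere $Y$, put
\[
H(Y) = H^1(Y; \Q/\Z) = \Hom(\pi_1(Y), \Q/\Z), \qquad \lambda_Y(x, y) = \langle x \cup \delta y, [Y] \rangle \in \Q/\Z,
\]
where $\delta \colon H^1(Y; \Q/\Z) \to H^2(Y; \Z)$ is the Bockstein homomorphism.
The pairing $\lambda_Y$ is non-singular, and a connected sum of manifolds gives an orthogonal sum of pairings.
For a map $h \colon Y \to Y'$ between such manifolds, naturality gives
\begin{equation}\label{eq:degree}
\lambda_Y(h^* x, h^* y) = \deg(h) \, \lambda_{Y'}(x, y).
\end{equation}

\begin{lemma}\label{lem:partition}
There is a partition $\{1, \dots, n\} = I_1 \sqcup \cdots \sqcup I_m$ such that, for each $j$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\det J_j = p^{|I_j|}$.
\item The group $H_j = \bigoplus_{i \in I_j} H(M_i)$ contains a cyclic subgroup of order $\det J_j$ on which $\lambda_M$ vanishes.
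\end{enumerate}
\end{lemma}

\begin{proof}
The image $f_*(\pi_1(M_i))$ is a finite subgroup of the free product $\pi_1(N_1) \ast \cdots \ast \pi_1(N_m)$.
So it is either trivial or conjugate into exactly one factor.
Let $I_j$ be the set of indices $i$ for which this image is non-trivial and conjugate into $\pi_1(N_j)$.
The sets $I_j$ are pairwise disjoint, and $(f_j)_*$ is trivial on $\pi_1(M_i)$ for $i \notin I_j$.
Therefore, the subgroup $A_j = f_j^*(H(N_j))$ is contained in $H_j$.

Since $f_j$ is $\pi_1$-surjective, $f_j^*$ is injective.
By Lemma~\ref{lem:lens}, $A_j$ is then cyclic of order $\det J_j$.
Since $f_j$ has degree zero, $\lambda_M$ vanishes on $A_j$ by \eqref{eq:degree}.
This proves (2).

The restriction of $\lambda_M$ to $H_j$ is non-singular, so $|A_j|^2 \leq |H_j| = p^{2|I_j|}$.
That is, $\det J_j \leq p^{|I_j|}$.
Multiplying these inequalities, we get
\[
p^n = \det K_D = \prod_{j=1}^{m} \det J_j \leq p^{|I_1| + \cdots + |I_m|} \leq p^n.
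\]
Equality holds throughout.
Hence the sets $I_j$ cover $\{1, \dots, n\}$, and (1) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partial}]
By Lemmas~\ref{lem:lens} and \ref{lem:partition}, it is enough to show that $|I_j| = 1$ for every $j$.
The set $I_j$ is not empty because $\det J_j > 1$.
The group $H_j$ has exponent $p^2$ and contains an element of order $p^{|I_j|}$, so $|I_j| \leq 2$.

Suppose that $|I_j| = 2$.
The two summands are copies of the same oriented lens space.
So we can identify $H_j$ with $(\Z/p^2\Z)^2$ in such a way that
\[
\lambda_M\big((x, y), (x', y')\big) = \frac{u\,(xx' + yy')}{p^2}
\]
for some integer $u$ prime to $p$.
By Lemma~\ref{lem:partition}(2), there is an element $(x, y)$ of order $p^2$ with $x^2 + y^2 \equiv 0 \pmod{p^2}$.
Since $p \equiv 3 \pmod 4$, the number $-1$ is not a square modulo $p$, so $p$ divides both $x$ and $y$.
Then $(x, y)$ has order at most $p$, which is a contradiction.
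\end{proof}

\section{Ribbon number two: proof of Theorem~\ref{thm:two}}
\label{sec:two}

In this section, we construct $K_C$ by attaching a band to a trivial link of two components.
The ribbon disk with two singularities runs along this band and is not the symmetric one.
The band crosses the mirror, which allows us to tie $C$ into it on one side and $C^*$ on the other.

Let $S$ be the unit $2$-sphere, and write $S^3 = B \cup (S \times [0, 1]) \cup B^*$, where $B$ and $B^*$ are balls and $\partial B = S \times \{0\}$ is identified with $S$.
Let $\rho$ be a reflection of $S^3$ which exchanges $B$ and $B^*$ and satisfies $\rho(x, s) = (x, 1 - s)$ on $S \times [0, 1]$.
Let $e \subset S$ be the equator, and let $\mu_s$ be the rotation of $S$ about the polar axis through the angle $\pi s$.
Choose short geodesic arcs $a$ and $a'$ centered at the two poles, and let $P$ be the set of their four endpoints.
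Note that $\mu_1(P) = P$.

We identify $(S, P)$ with the quotient of $(\R^2, \Z^2)$ by the group generated by the half turns about lattice points.
We do this so that $a$, $a'$, and $e$ are the images of the horizontal lines at heights $0$, $1$, and $\frac{1}{2}$, and so that $\mu_1$ is induced by the translation by $(1, 0)$.
Let $d_1$ and $d_2$ be the images of the segments from $(0, 0)$ to $(1, 3)$ and from $(1, 0)$ to $(2, 3)$.
They are disjoint arcs with endpoints in $P$, they are exchanged by $\mu_1$, and each of them crosses $e$ three times.
Pushing their interiors into $B$ gives a rational tangle $T$, together with disjoint disks $D_1$ and $D_2$ between the strands of $T$ and the arcs $d_1$ and $d_2$.
The closure $T \cup a \cup a'$ is a trefoil.

Define a link
\[
L = T \cup \{(\mu_s(x), s) \mid x \in P, \ 0 \leq s \leq 1\} \cup \rho(T).
\]
Its middle part is a braid with one half twist near each pole.
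Since $\mu_1$ exchanges $d_1$ and $d_2$, the link $L$ bounds the two disjoint embedded disks
\[
\Delta_i = D_i \cup \{(\mu_s(x), s) \mid x \in d_i, \ 0 \leq s \leq 1\} \cup \rho(D_{3-i}) \qquad (i = 1, 2).
\]
So $L$ is a trivial link of two components.

Fix a point $x_0 \in d_1 \cap e$, and put $y = \mu_\varepsilon(x_0)$ for a small $\varepsilon > 0$.
Take an arc in $D_1$ from $T$ to $x_0$.
Push it off $D_1$, keeping its endpoint on $T$ fixed, to an arc $\gamma$ which ends at $y$.
Tie the knot $C$ into $\gamma$ inside a small ball disjoint from $D_1 \cup D_2$.
Thicken the result to a band $W_0 \subset B$, which is attached to $T$ at one end and meets $S$ in a short arc $a_0$ through $y$ at the other.
Then
\[
W = W_0 \cup (a_0 \times [0, 1]) \cup \rho(W_0)
\]
is a band joining $\partial \Delta_1$ to $\partial \Delta_2$.
Let $K_C$ be the knot obtained from $L$ by surgery along $W$.

\begin{lemma}\label{lem:symmetric}
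The knot $K_C$ is a symmetric union with partial knot the trefoil.
In particular, $\det K_C = 9$.
\end{lemma}

\begin{proof}
The intersection $T' = K_C \cap B$ is a tangle with three strands, and $K_C \cap B^* = \rho(T')$.
In $S \times [0, 1]$, the knot consists of the two straight strands $\partial a_0 \times [0, 1]$ and of one half twist over a small neighborhood of each of the arcs $a$ and $a'$.
By an isotopy of $S^3$ commuting with $\rho$, we move the disjoint arcs $a_0, a, a'$ onto one great circle of $S$, which serves as the axis.
A generic projection then gives a diagram $(D \cup D^*)(\infty, n_1, n_2)$ with $n_1, n_2 = \pm 1$ and $K_D = T' \cup a_0 \cup a \cup a'$.
The tangle $T' \cup a_0$ is obtained from $T$ by pulling out a finger along $W_0$.
Hence $K_D$ is isotopic to the trefoil $T \cup a \cup a'$.
\end{proof}

\begin{lemma}\label{lem:rtwo}
We have $r(K_C) = 2$.
\end{lemma}

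\begin{proof}
The interior of the core of $W$ meets $\Delta_1 \cup \Delta_2$ only in $S \times [0, 1]$, at the points $(y, s)$ such that $\mu_{-s}(y) \in d_1 \cup d_2$.
As $s$ runs over $[0, 1]$, the point $\mu_{-s}(y)$ runs over one half of $e$.
The set $(d_1 \cup d_2) \cap e$ consists of six points and is invariant under $\mu_1$.
So there are exactly three intersection points, and the first one is $(y, \varepsilon) \in \Delta_1$.

Slide the small copy of $C$ along the band into $B^*$.
This is an isotopy of $W$ in the complement of $L$, so it does not change $K_C$.
Now the part of the core from its initial point to $(y, \varepsilon)$ is a push-off of an arc in $\Delta_1$.
Turning this part about $\partial \Delta_1$ to the other side of $\Delta_1$ removes the first intersection point and creates no other.
After this isotopy, $\Delta_1 \cup W \cup \Delta_2$ is a ribbon disk for $K_C$ with two singularities.

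Finally, $K_C$ is non-trivial by Lemma~\ref{lem:symmetric}, and a non-trivial ribbon knot has ribbon number at least two (see \cite{FMZ24}).
\end{proof}

\begin{lemma}\label{lem:bridgelower}
We have $b(K_C) \geq 2b(C) - 1$.
\end{lemma}

\begin{proof}
We may assume that $C$ is non-trivial.
Slide the two knots tied into $W$ together.
Then $K_C$ lies in a solid torus $V$ whose core is a connected sum of $C$ and $C^*$.
A meridian of $V$ is isotopic, in the complement of $K_C$, to a small circle $\eta$ around the band $W$.
By Schubert's theorems \cite{Sch54}, the core of $V$ has bridge number $2b(C) - 1$, and $b(K_C)$ is at least this number provided that $K_C$ meets every meridian disk of $V$.
So it is enough to show that $\eta$ is not null-homotopic in $S^3 \setminus K_C$.

Let $B_0$ be a small ball which meets $W$ in a rectangle and meets $K_C$ in the two edges of this rectangle, with $\eta \subset \partial B_0$.
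The preimage of $B_0$ in $\Sigma_2(K_C)$ is a solid torus, and $\eta$ lifts to longitudes of it.
Cutting the band in $B_0$ gives $L$.
Hence $\Sigma_2(L) = S^1 \times S^2$ is obtained from $\Sigma_2(K_C)$ by Dehn surgery on the core of this solid torus.
If $\eta$ were null-homotopic, then this core would be null-homologous.
The first homology group of any surgery on it would then contain $H_1(\Sigma_2(K_C); \Z)$, which has order $9$.
This contradicts $H_1(S^1 \times S^2; \Z) \cong \Z$.
\end{proof}

\begin{lemma}\label{lem:bridgeupper}
Every symmetric union $K$ satisfies $b(K) \leq 10\, r_s(K) + 2$.
\end{lemma}

\begin{proof}
Put $k = r_s(K)$.
By Proposition~\ref{prop:knotoid}(1), $K$ has a diagram consisting of $5k + 1$ rational tangles, namely $4k$ single crossings and $k + 1$ twist regions, joined by $2(5k + 1)$ disjoint arcs in the projection sphere.
Push the rational tangles above this sphere, and push the interiors of the joining arcs below it.
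On each side, we get a trivial tangle with $2(5k + 1)$ strands.
This is a bridge position of $K$ with $10k + 2$ bridges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:symmetric} and \ref{lem:rtwo}, $K_C$ is a symmetric union with partial knot the trefoil and with $r(K_C) = 2$.
Lemmas~\ref{lem:bridgelower} and \ref{lem:bridgeupper} give
\[
2b(C) - 1 \leq b(K_C) \leq 10\, r_s(K_C) + 2,
\]
and hence $r_s(K_C) \geq (b(C) - 2)/5$.
The bridge number of $C$ can be arbitrarily large, so $r_s(K_C)$ is unbounded.
\end{proof}

\end{document}
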